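\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Rae}{\R_{\mathrm{an},\exp}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{Tameness of Nahm data and BPS monopoles}
\author{Claude}
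\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the flow of Nahm's equations for a compact Lie algebra is, in a suitable gauge and on its entire maximal domain, definable in the o-minimal structure $\Rae$. We deduce the same for the monopoles given by the Nahm transform, and for the metric on the moduli space of $\SU(2)$ monopoles of every charge. As consequences, the number of isolated zeros of the Higgs field is bounded in terms of the charge, and Hitchin's nonsingularity condition leaves only finitely many Ercolani--Sinha vectors in each charge. We also show that every nonconstant solution to Nahm's equations has a singularity, and we determine all possible singularities.
\end{abstract}

\maketitle

\section{Background and motivation}

Most of what is known in detail about solutions to the Bogomolny equation $F_\nabla=\ast\nabla\Phi$ on $\R^3$ concerns monopoles that are either widely separated or highly symmetric. An example of the second kind is the work of Charbonneau, Dayaprema, Lang, Nagy, and Yu \cite{CDLNY}, which constructs spherically symmetric monopoles with nonmaximal symmetry breaking. Their Higgs fields are rational functions of $r$ and $e^{4r}$. Such formulae have strong finiteness properties, and it is natural to ask how much of this is due to the symmetry. We show that, once the class of formulae is suitably enlarged, no symmetry is needed.

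\smallskip

The monopoles in question come from solutions $\cT=(T_1,T_2,T_3)$, with values in $\fu(n)^{\oplus3}$, to Nahm's equations
\begin{equation}\label{eq:nahm}
 \dot T_1=[T_2,T_3],\qquad \dot T_2=[T_3,T_1],\qquad \dot T_3=[T_1,T_2].
\end{equation}
The authors of \cite{CDLNY} stress how little is understood about the general solution. In their Section~2 they ask whether a nonconstant solution must become singular, and which singularities are possible.

The equations linearize on the Jacobian of a spectral curve \cite{Hi}. On a fixed smooth curve they can be solved in theta functions, and so can the corresponding monopole \cite{ES,BE3}. These formulae do not by themselves give uniform information. The curves become arbitrarily large and degenerate, and a linear flow on a torus may wind arbitrarily often.

Two problems illustrate the difficulty. First, the spectral curve of an $\SU(2)$ monopole satisfies transcendental constraints, labeled by an integer vector \cite{ES,HMR}. Braden and Enolski solved them for infinitely many vectors within one family of charge~3 curves \cite{BE1}. The hard part is to decide which solutions satisfy Hitchin's nonsingularity condition; see \cite{BE2}. Second, Houghton and Sutcliffe discovered that the Higgs field can have more zeros than the charge \cite{HS,Su}. Topology therefore does not bound the number of zeros, and neither does compactness, since the moduli space is not compact.

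\smallskip

The framework for our results is the structure $\Rae$. Its \emph{definable} sets are obtained, by Boolean operations, products, and projections, from semialgebraic sets, graphs of analytic functions restricted to compact cubes, and the graph of the real exponential. Every definable function is given piecewise by finitely many finite formulae in $\exp$, $\log$, and convergent power series \cite{DMM}. Every definable family has finitely many topological types.

Our main result, Theorem~\ref{thm:main}, states that the maximal domain of the flow of \eqref{eq:nahm} is definable, and that the flow is definable in a suitable gauge, jointly in time and in the initial condition. There is no hypothesis of symmetry, genericity, or boundedness. Among real semisimple Lie algebras this property characterizes the compact ones. We then prove the following.
\begin{itemize}
\item The monopoles built from Nahm data of bounded size lie in one definable family, whatever their symmetry breaking (Theorem~\ref{thm:fields}).
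\item For $\SU(2)$ monopoles of charge $k$, the level sets of $|\Phi|$ and of the energy density have finitely many topological types. In particular, there are at most $C(k)$ isolated Higgs zeros (Corollary~\ref{cor:zeros}).
\item In each charge only finitely many Ercolani--Sinha vectors belong to monopoles (Theorem~\ref{thm:ES}).
\item The exact hyperk\"ahler metric on the moduli space of charge $k$ monopoles is definable in Donaldson's rational map coordinates (Theorem~\ref{thm:metric}).
\end{itemize}
Theorem~\ref{thm:poles} answers the two questions from \cite{CDLNY}.

\smallskip

The closest earlier result that we know is due to Peterzil and Starchenko \cite{PS}: theta functions are definable \emph{when restricted to a fundamental domain}. Period maps are definable by \cite{BKT}, and tameness has been conjectured broadly in quantum field theory \cite{DGS}. The new point here is that a solution to Nahm's equations can wind only a bounded amount before it blows up.

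To prove this, we show that near the middle of its interval of existence a solution splits into clusters with exponentially small coupling. This adapts estimates of Simpson \cite{Si} and Mochizuki \cite{Mo} for harmonic bundles; for related results on separating monopoles see \cite{Bi}. For a fixed fraction of the lifetime, the flow is then governed by \emph{real} exponentials, which do not oscillate. As the flow is linear on the Jacobian, that fraction controls the whole lifetime.

\subsection*{Organization of the paper}
Section~\ref{sec:poles} sets up notation and classifies singularities. Section~\ref{sec:decoupling} proves the decoupling estimate. Section~\ref{sec:tame} proves the main theorem, and Section~\ref{sec:transform} applies it to monopoles.

\section{Nahm's equations and their singularities}\label{sec:poles}

We write $|\cdot|$ for the Hilbert--Schmidt norm and $\|\cdot\|$ for the operator norm. The letters $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line.

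Let $H_j=iT_j$, so that $H_j$ is Hermitian and $\dot H_1=-i[H_2,H_3]$, and cyclically. For $m\in S^2$ let $H_m=\sum_j m_jH_j$. We give $S^2$ the complex coordinate $\zeta=(m_1+im_2)/(1+m_3)$, and set
\[
 B=H_1+iH_2,\qquad A(\zeta)=B-2\zeta H_3-\zeta^2B^*.
\]
Direct computation gives
\begin{equation}\label{eq:lax}
 H_m=H_3+\zeta B^*+\frac{\bar\zeta A}{1+|\zeta|^2},\qquad
 \db H_m=\frac{A\,d\bar\zeta}{(1+|\zeta|^2)^2},\qquad
 \dot A=[H_m,A].
\end{equation}
Thus the \emph{spectral curve} $S=\{\det(\eta-A(\zeta))=0\}$, which is a compact curve in the total space of $\cO(2)$, is independent of $t$.

If the solution is defined at $0$, its \emph{propagator} $g(t,m)$ is given by $\dot g=H_mg$ and $g(0,m)=1$. By \eqref{eq:lax} we have $A(t)g=gA(0)$. Differentiating in $t$ then shows that
\begin{equation}\label{eq:dbar}
 \db g=t\,g\,\db H_m(0),\qquad g(t,-m)^*g(t,m)=1.
\end{equation}

\begin{lemma}\label{lem:apriori}
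Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $B$, which are constant, and let $f=|B|^2-\sum_a|\lambda_a|^2$. Then $f\geqslant0$ and $\ddot f=4\sum_j|\dot H_j|^2$. If the solution exists on $(t-r,t+r)$, then $f(t)\leqslant2(n^3-n)r^{-2}$.
\end{lemma}

\begin{proof}
We may assume $n\geqslant2$. Each $|H_j|^2$ has derivative $2\varphi$, where $\varphi=-i\tr(H_1[H_2,H_3])$, and $\dot\varphi=\sum_j|\dot H_j|^2$. This gives the formula for $\ddot f$. As $2\dot H_3=[B,B^*]$, we get $\ddot f\geqslant|[B,B^*]|^2$.

Next we use an inequality of Henrici \cite{He}. In a unitary basis in which $B$ is upper triangular, let $D=\diag(\frac{n+1}{2}-a)_{a=1}^n$. Then
\[
 f=\sum_{a<b}|B_{ab}|^2\leqslant\sum_{a<b}(b-a)|B_{ab}|^2=\tr(D[B,B^*]),\qquad |D|^2=\frac{n^3-n}{12}.
\]
Hence $\ddot f\geqslant\kappa f^2$ with $\kappa=12/(n^3-n)$. Center the interval at $0$ and let $\rho<r$. The function $\beta(t)=2(n^3-n)\rho^2(\rho^2-t^2)^{-2}$ satisfies $\ddot\beta\leqslant\kappa\beta^2$ and tends to infinity at $\pm\rho$. So $f-\beta$ has no positive maximum, and $f(0)\leqslant\beta(0)$. Let $\rho\to r$.
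\end{proof}

Given this bound, the analysis at a singularity follows the familiar treatment of a prescribed pole; compare \cite{Kr,MW}.

\begin{theorem}\label{thm:poles}
A solution to \eqref{eq:nahm} in $\fu(n)$ that exists on all of $\R$ is constant. If the maximal interval of a solution has a finite right endpoint $b$, then near $b$
\[
 T_j(t)=\frac{R_j}{b-t}+\bigl(\text{a convergent power series in }(b-t)^{1/2}\bigr),
\]
where $R\neq0$ and $[R_2,R_3]=R_1$, and cyclically. If the representation $R$ of $\mathfrak{so}(3)$ is irreducible, only integer powers occur. Left endpoints are covered by the symmetry $\cT(t)\mapsto-\cT(-t)$.
\end{theorem}

\begin{proof}
For a solution on $\R$, Lemma~\ref{lem:apriori} gives $f\equiv0$, and hence $\dot H_j\equiv0$.

Let $s=b-t=e^{-\sigma}$ and $W(\sigma)=s\,\cT(t)$. By Lemma~\ref{lem:apriori} and the conservation of $|H_3|^2-|H_1|^2$, the function $W$ is bounded as $\sigma\to\infty$. It stays away from $0$, because a solution to a quadratic equation survives for a time at least $c/|\cT(t)|$. Write \eqref{eq:nahm} as $\dot\cT=Q(\cT,\cT)$ with $Q$ symmetric and bilinear. Then
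\[
 W'=-W+Q(W,W),
\]
which is the gradient flow of the polynomial $\langle W_1,[W_2,W_3]\rangle-\frac12|W|^2$. By {\L}ojasiewicz's theorem, $W$ converges to an equilibrium $R=Q(R,R)\neq0$.

The linearization at $R$ is $\Lambda-1$, where $\Lambda=\sum_l\ad R_l\otimes E_l$ and the $E_l$ are the standard generators of $\mathfrak{so}(3)$ on $\CC^3$. Let $\fg_j\subset\mathfrak{gl}_n(\CC)$ be the part of spin $j$ under $\ad R$. Comparing Casimir operators shows that $\Lambda-1$ acts on the parts of $\fg_j\otimes\CC^3$ of spin $j+1$, $j$, and $j-1$ by $-(j+1)$, $0$, and $j$, respectively. The kernel has dimension $\sum_{j>0}\dim\fg_j$, which is that of the conjugation orbit of $R$. This orbit is therefore a normally hyperbolic manifold of equilibria, and $W$ lies on the analytic stable manifold of $R$. The Poincar\'e--Dulac theorem on that manifold gives a convergent expansion
\[
 W=R+\sum_{\nu\in\{1,\frac32,2,\dots\}}s^\nu\,W^{(\nu)}(\sigma)
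\]
with polynomial coefficients. These satisfy
\[
 (W^{(\nu)})'=(\Lambda-1+\nu)W^{(\nu)}+\sum_\mu Q(W^{(\mu)},W^{(\nu-\mu)}).
\]

We claim that $W^{(\nu)}$ is a constant element of $\mathcal{F}_\nu=\bigoplus_{j\leqslant\nu-1}\fg_j\otimes\CC^3$. By induction the last sum is a constant in $\mathcal{F}_{\nu-1}$, since spins at most add under brackets. The operator $\Lambda-1+\nu$ is diagonalizable and its kernel lies in $\fg_{\nu-1}\otimes\CC^3$. So it is invertible on $\mathcal{F}_{\nu-1}$, and every polynomial solution is a constant in $\mathcal{F}_\nu$. This proves the claim and the expansion. If $R$ is irreducible, all spins $j$ are integers, and the same induction gives $W^{(\nu)}=0$ for $\nu\notin\mathbb{Z}$.
\end{proof}

\section{Decoupling of solutions}\label{sec:decoupling}

A solution on a fixed interval can be arbitrarily large, and it can have many different scales. The next estimate is uniform in all of them.

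\begin{proposition}\label{prop:decoupling}
Let $\cT$ solve \eqref{eq:nahm} on an open interval of length $\ell<\infty$. Then there are a time $t_0$ in the interval, at most $n$ points $x_\alpha\in\R^3$, and idempotent matrices $P_\alpha$, with $\sum_\alpha P_\alpha=1$ and $P_\alpha P_\beta=0$ for $\alpha\neq\beta$, such that the following holds. Let $X_j=\sum_\alpha x_{\alpha j}P_\alpha$ and $X_m=\sum_jm_jX_j$. Then
\[
 \bigl|e^{\tau X_m}\bigl(H_j(t_0)-X_j\bigr)e^{-\tau X_m}\bigr|\leqslant C/\ell
\]
for all $j$, all $m\in S^2$, and all real $\tau$ with $|\tau|\leqslant c\ell$.
\end{proposition}

\begin{proof}
By translating and rescaling, assume that the interval is $(-1,1)$.

\smallskip\noindent\emph{Step 1: a commuting approximation.}
Lemma~\ref{lem:apriori} bounds $f$ on $[-\frac34,\frac34]$. Integrating $\ddot f$ against a cutoff gives $\int_{-1/2}^{1/2}\sum_j|\dot H_j|^2\leqslant C$. Hence the $H_j$ vary by at most $C$ on $[-\frac12,\frac12]$, and at some time in this interval all commutators $[H_i,H_j]$ are bounded by $C$.

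Such a triple is within $C$ of a commuting Hermitian triple (compare \cite{PSh}). To see this, cut the spectrum of $H_1$ at its gaps of length greater than $1$. On each resulting block, $H_1$ is within $C$ of a scalar. The off-diagonal blocks of $H_2$ and $H_3$ are bounded, because their commutators with $H_1$ are. The diagonal blocks of $[H_2,H_3]$ then show that the diagonal blocks of $H_2$ and $H_3$ have bounded commutator. Repeat the argument with $H_2$ inside each block.

So in some unitary basis there are $y_1,\dots,y_n\in\R^3$ such that $D_j=\diag(y_{aj})$ satisfies $|H_j(t)-D_j|\leqslant C$ for $|t|\leqslant\frac12$. The proposition is invariant under rotations of $\R^3$. We may thus assume that the third axis makes an angle at least $c$ with every line spanned by a nonzero difference $y_a-y_b$. With $z_a=y_{a1}+iy_{a2}$ and $Z=\diag(z_a)$, we have
\begin{equation}\label{eq:compare}
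 |y_a-y_b|\leqslant C|z_a-z_b|,\qquad \|B(t)-Z\|\leqslant C_1\quad\text{for }|t|\leqslant\tfrac12,
\end{equation}
for a fixed constant $C_1=C_1(n)\geqslant1$. In particular, the spectrum of $B$ lies within $C_1$ of the points $z_a$.

\smallskip\noindent\emph{Step 2: spectral projections.}
Call a nonempty proper subset $I\subset\{1,\dots,n\}$ \emph{separated} if
\[
 \rho=\rho_I=\min_{a\in I,\,b\notin I}|z_a-z_b|\geqslant4C_1.
\]
Let $\gamma$ be the boundary of the union of the discs of radius $\rho/2$ about the $z_a$ with $a\in I$. Its length is at most $\pi n\rho$, and $\|(z-B)^{-1}\|\leqslant4/\rho$ on $\gamma$. So $P=P_I(t)=\frac1{2\pi i}\oint_\gamma(z-B)^{-1}dz$ has $\|P\|\leqslant2n$. For every matrix $M$,
\begin{equation}\label{eq:comm}
 |[P,M]|=\Bigl|\frac1{2\pi i}\oint_\gamma(z-B)^{-1}[B,M](z-B)^{-1}dz\Bigr|\leqslant\frac{8n}{\rho}|[B,M]|.
\end{equation}
From $\dot B=[H_3,B]$ we get $\dot P=[H_3,P]$. Using $2\dot H_3=[B,B^*]$ and $[B,P]=0$, we find
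\[
 \ddot P=\tfrac12[B,[B^*,P]]+[H_3,[H_3,P]]=\sum_j[H_j,[H_j,P]].
\]
Thus $w=|P|^2-\operatorname{rank}P$ and $q_I=\sum_j|[H_j,P]|^2$ satisfy $\ddot w\geqslant2q_I$.

In a suitable unitary basis $P=\left(\begin{smallmatrix}1&K\\0&0\end{smallmatrix}\right)$. Then $w=|K|^2$, and the off-diagonal blocks of $[P,P^*]$ are $-K$ and $-K^*$. By \eqref{eq:comm},
\[
 2w\leqslant|[P,P^*]|^2\leqslant C\rho^{-2}|[B,P^*]|^2=C\rho^{-2}|[B^*,P]|^2\leqslant C\rho^{-2}q_I.
\]
Hence $\ddot w\geqslant c\rho^2w$ and $0\leqslant w\leqslant C$ on $[-\frac12,\frac12]$. Comparison with a hyperbolic cosine gives $w\leqslant Ce^{-c\rho}$ on $[-\frac14,\frac14]$. Another cutoff gives $\int_{-1/8}^{1/8}q_I\leqslant Ce^{-c\rho}$. There are fewer than $2^n$ separated sets, so there is a single time $t_0\in[-\frac18,\frac18]$ with
\begin{equation}\label{eq:decay}
 q_I(t_0)\leqslant Ce^{-c\rho_I}\quad\text{for all separated }I.
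\end{equation}

\smallskip\noindent\emph{Step 3: clusters.}
We now work at $t_0$. A \emph{cluster} is a class of the equivalence relation generated by $|z_a-z_b|<4C_1$. For each cluster $\alpha$ let $P_\alpha$ be the corresponding spectral projection of $B$. Choose $a\in\alpha$ and let $x_\alpha=y_a$. Integrating around the union of the discs of radius $2C_1$ about the points of the cluster bounds both $P_\alpha$ and $(B-z_a)P_\alpha$ by $C$. By \eqref{eq:compare},
\begin{equation}\label{eq:diag}
 |(H_j-x_{\alpha j})P_\alpha|\leqslant C+|(D_j-y_{aj})P_\alpha|\leqslant C+C|(Z-z_a)P_\alpha|\leqslant C.
\end{equation}
Let $\beta\neq\alpha$ be another cluster, with chosen index $b$, and let $\rho_0=\max(4C_1,|z_a-z_b|/n)$. Let $I$ be the class of $a$ for the equivalence relation generated by distance less than $\rho_0$. It is a union of clusters, it does not contain $b$, and $\rho_I\geqslant\rho_0$. By \eqref{eq:decay} and \eqref{eq:compare},
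\begin{equation}\label{eq:offdiag}
 |P_\alpha H_jP_\beta|=|P_\alpha[P_I,H_j]P_\beta|\leqslant Ce^{-c|x_\alpha-x_\beta|}.
\end{equation}
Conjugation by $e^{\tau X_m}$ multiplies $P_\alpha(H_j-X_j)P_\beta$ by $e^{\tau(x_\alpha-x_\beta)\cdot m}$. So \eqref{eq:diag} and \eqref{eq:offdiag} prove the proposition.
\end{proof}

\section{Tameness of solutions}\label{sec:tame}

\subsection{Definable families}

From now on \emph{definable} means definable in $\Rae$, with $\CC$ identified with $\R^2$. Any set described by a first order formula in definable sets is definable. This covers closures, limits, suprema, and derivatives. The complex exponential is definable on each strip $|\operatorname{Im}z|\leqslant C$, but not on $\CC$.

\begin{definition}
A collection of functions is \emph{tame} if their graphs all occur among the fibers of one definable family of sets. It is \emph{semialgebraically tame} if the family can be chosen semialgebraic.
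\end{definition}

For example, a fixed formula containing boundedly many real constants gives a tame collection, however the constants were obtained, since they can be treated as parameters. We use three facts.

\begin{enumerate}
\item[(F1)] The structure $\Rae$ is o-minimal \cite{DMM}. Hence, by \cite{vdD}, the members $X$ of a definable family of subsets of $\R^N$ have boundedly many connected components, and the pairs $(\R^N,X)$ have finitely many homeomorphism types. The components lie in a definable family, which is semialgebraic if the original family is.
\item[(F2)] Let $F(p,y)$ be semialgebraic, with $y\in\R$, and suppose that $(1+y^2)F(p,y)$ is bounded in $y$ for each $p$. Then $p\mapsto\int_\R F(p,y)\,dy$ is definable. Indeed, it is a polynomial in globally subanalytic functions and their logarithms \cite{CLR,CM}.
\item[(F3)] For a tame collection of continuous functions $\theta\colon[0,1]\to\CC^*$, the oscillation of a continuous branch of $\arg\theta$ is uniformly bounded. This follows from (F1), because distinct multiples of $\pi$ are attained on distinct components of $\{\operatorname{Im}\theta=0\}$.
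\end{enumerate}

\subsection{Baker functions}

Let $S$ be a reduced spectral curve and $\widetilde S$ its normalization, which may be disconnected. Let $S^\circ\subset\CC^2$ be the part of $S$ over those finite $\zeta$ at which the roots $\eta_1,\dots,\eta_n$ are distinct. The form
\[
 \chi=\frac{\eta\,d\bar\zeta}{(1+|\zeta|^2)^2}=\db\Bigl(\frac{\eta\bar\zeta}{1+|\zeta|^2}\Bigr)
\]
extends smoothly over $\zeta=\infty$.

\begin{definition}
A \emph{Baker function of weight} $t\in\R$ is a function on $\widetilde S$ that is locally the product of a meromorphic function and a smooth, nowhere zero solution to $\db\phi=t\chi\phi$. Its \emph{degree} is its number of poles, with multiplicity. In statements about tameness we restrict it to $S^\circ$ minus its poles.
\end{definition}

These are the meromorphic sections of the line bundle $L^t$ of \cite{Hi}, written in a global smooth trivialization. The next theorem is the core of the paper.

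\begin{theorem}\label{thm:baker}
Fix $n$ and $d$. Consider all pairs $(S,t)$ such that $S$ is reduced and is the spectral curve of a solution to \eqref{eq:nahm} in $\fu(n)$ on an open interval of length at least $|t|$. The Baker functions on $S$ of weight $t$ and degree at most $d$, for all these pairs together, form a tame collection.
\end{theorem}

\begin{proof}
\emph{Step 1: weight zero.}
A function $\psi$ on $S^\circ$ is recovered from the traces $\sum_a\psi(\zeta,\eta_a)\eta_a^j$, $0\leqslant j<n$, by solving a Vandermonde system. If $\psi$ is meromorphic of degree at most $d$, the traces are rational functions of $\zeta$ of degree at most $d+2n$. So the theorem holds for $t=0$.

Now let $t\neq0$ and $d_0=2n(n-1)$. We shall find an integer $N=N(n)$ and, for each $(S,t)$, one Baker function $\phi$ of weight $\tau=t/N$, with at most $d_0$ zeros and $d_0$ poles, such that these $\phi$ form a tame collection. This suffices. Every Baker function of weight $t$ and degree at most $d$ is then $\phi^N$ times a meromorphic function of degree at most $d+Nd_0$.

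\smallskip\noindent\emph{Step 2: construction of $\phi$.}
Apply Proposition~\ref{prop:decoupling} with $\ell=|t|$, and evaluate $H_m$ and $A$ at $t_0$. If $N\geqslant1/c$, the matrix valued $(0,1)$-form
\[
 M=\tau\,e^{\tau X_m}\,\db(H_m-X_m)\,e^{-\tau X_m}
\]
on $S^2$ has supremum norm at most $C/N$. On $S^2$ the operator $\db$ has a right inverse that is bounded from $L^\infty$ to $C^0$. For $N$ large in terms of $n$, a Neumann series gives a matrix function $\Psi$ with
\[
 \db\Psi=\Psi M,\qquad\|\Psi-1\|\leqslant\tfrac12.
\]
It is smooth by elliptic regularity. The $X_j$ commute, so $g'=\Psi e^{\tau X_m}$ satisfies $\db g'=\tau g'\,\db H_m$. By \eqref{eq:lax}, $A'=g'A(g')^{-1}$ is holomorphic in $\zeta$. It is $O(|\zeta|^2)$, hence a polynomial of degree at most $2$.

Choose $e\in\CC^n$ such that neither of the eigenvectors
\[
 v=\adj(\eta-A(\zeta))\,e,\qquad v'=\adj(\eta-A'(\zeta))\,e
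\]
vanishes identically on a component of $S$. This is possible because the adjugates have rank one on $S^\circ$. Both are sections of $\cO(2n-2)\otimes\CC^n$, so each has at most $d_0$ zeros on $\widetilde S$. Define $\phi$ by $g'v=\phi v'$. Since $\db(g'v)=\tau\chi\,g'v$, this is a Baker function of weight $\tau$ with at most $d_0$ zeros and $d_0$ poles.

\smallskip\noindent\emph{Step 3: the argument of $\phi$ is bounded.}
Let
\[
 w=e^{\tau X_m}v=\sum_\alpha e^{\tau x_\alpha\cdot m}P_\alpha v,\qquad\theta=w^*v'.
\]
The exponents are real. So the functions $\theta$ form a tame collection, with parameters $\tau x_\alpha$, $P_\alpha$, $e$, and the coefficients of $A$ and $A'$. Away from the zeros of $v$ and $v'$,
\begin{equation}\label{eq:positive}
 \operatorname{Re}(\phi\,\theta)=\operatorname{Re}(w^*\Psi w)\geqslant\tfrac12|w|^2>0.
\end{equation}

Let $\Sigma\subset\CC$ consist of the zeros of the discriminant of $S$ and the projections of the zeros of $v$ and $v'$. It has at most $3d_0$ points. Let $\Gamma$ be the union of the vertical lines through them. Each component of $\CC\setminus\Gamma$ is convex, and the roots $\eta_a(\zeta)$ are holomorphic on it. By (F1), the lifts to $S$ of segments in $\CC\setminus\Gamma$ are semialgebraically tame. By (F3), $\arg\theta$ changes by at most $C$ along each such lift. By \eqref{eq:positive}, so does $\arg\phi$. Thus on each component we can choose continuous logarithms
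\begin{equation}\label{eq:bounded}
 f_a(\zeta)=\log\phi(\zeta,\eta_a(\zeta))\quad\text{with}\quad|\operatorname{Im}f_a|\leqslant C.
\end{equation}

\smallskip\noindent\emph{Step 4: the logarithm of $\phi$ is tame.}
For $0\leqslant j<n$, the function
\[
 F_j(\zeta)=\sum_a\Bigl(f_a-\frac{\tau\eta_a\bar\zeta}{1+|\zeta|^2}\Bigr)\eta_a^j
\]
is holomorphic on $\CC\setminus\Gamma$. It grows at most logarithmically at the points of $\Sigma$, and it is $O(|\zeta|^{2n-1})$ at infinity. These two bounds need not be uniform.

The function $F_j$ continues analytically from either side across each segment of $\Gamma\setminus\Sigma$. Its jump there is $J_j=2\pi i\sum_an_a\eta_a^j$, with integers $n_a$ that are constant on the segment. Treating the $n_a$ as real parameters, we see that the functions $J_j$ on $\Gamma$ are semialgebraically tame. Pick $\zeta_0\notin\Gamma$. Cauchy's formula on the components of $\CC\setminus\Gamma$ gives
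\[
 F_j(\zeta)=p_j(\zeta)+\frac{(\zeta-\zeta_0)^{2n}}{2\pi i}\int_\Gamma\frac{J_j(z)\,dz}{(z-\zeta_0)^{2n}(z-\zeta)},
\]
where $p_j$ is a polynomial of degree less than $2n$. The integrand is bounded and $O(|z|^{-3})$. Treat $\zeta_0$ and the coefficients of $p_j$ as further parameters. By (F2), the $F_j$ form a tame collection.

Solving the Vandermonde system shows that the $f_a$ are tame. By \eqref{eq:bounded}, so are the functions $\phi=e^{f_a}$. Their values over $\Gamma$ are recovered as limits.
\end{proof}

\subsection{Structure theorem for the Nahm flow}

We now let $\cT\in\fu(n)^{\oplus3}$ denote the initial value at $t=0$. Let $I(\cT)$ be the maximal interval of existence, and let $\cD=\{(\cT,t):t\in I(\cT)\}$. Write $e_1,e_2,e_3$ for the standard basis of $\R^3$. For $(\cT,t)\in\cD$, let $u$ be the unique unitary matrix such that $u\,g(t,e_3)$ is positive Hermitian. It is real analytic on $\cD$ and equals $1$ at $t=0$. If $\cT$ lies in the Lie algebra of a closed subgroup $G\subset\mathrm{U}(n)$, then $g\in G^{\CC}$, and so $u\in G$.

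\begin{theorem}[Tameness of the Nahm flow]\label{thm:main}
The set $\cD$ is definable. The gauge transformed solution and propagator
\[
 \widetilde T_0=-\dot uu^{-1},\qquad\widetilde T_j=u\,T_j(t)\,u^{-1},\qquad\widetilde g=u\,g(t,m)
\]
are definable functions of $(\cT,t)\in\cD$ and $m\in S^2$.
\end{theorem}

\begin{proof}
The initial values with reduced spectral curve form a nonempty Zariski open set, as diagonal triples show. Let $\cD^\circ$ be the part of $\cD$ above this set.

Let $(\cT,t)\in\cD^\circ$, and let $v=\adj(\eta-A(\zeta))e$ at time $0$, with $e$ chosen as before. By \eqref{eq:dbar}, the entries of $g(t,m)v$ are Baker functions of weight $t$ and degree at most $d_0$. For all but finitely many $\zeta$, the vectors $v(\zeta,\eta_a)$ form a basis. So Theorem~\ref{thm:baker} provides a definable family $\mathcal{G}$ of matrix functions on $S^2$ that contains all these $g(t,\cdot)$.

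Call a member of $\mathcal{G}$ \emph{admissible} for $(\cT,t)$ if it is $C^1$ and satisfies \eqref{eq:dbar}. This is a definable condition. If $g_1$ and $g_2$ are admissible, then $g_1g_2^{-1}$ is holomorphic on $S^2$, hence constant. It is unitary by the second equation in \eqref{eq:dbar}. Therefore
\[
 h(\cT,t,m,m')=g_1(m)^*g_1(m')
\]
is a well defined, definable function wherever an admissible member exists.

Let $h_j=h(\cT,t,e_j,e_j)$. On $\cD^\circ$ we have $h_j^{-1}\dot h_j=2g^{-1}H_j(t)g$, where $g=g(t,e_j)$. So the definable function
\[
 \mathcal{E}(\cT,t)=\tfrac14\sum_j\tr\bigl((h_j^{-1}\dot h_j)^2\bigr)
\]
equals $\sum_j|T_j(t)|^2$ on $\cD^\circ$. A solution continues as long as it stays bounded. Hence, if the curve of $\cT$ is reduced, then $t\in I(\cT)$ exactly when $\mathcal{E}(\cT,\cdot)$ is defined and bounded on the closed interval between $0$ and $t$. Thus $\cD^\circ$ is definable.

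By continuous dependence on initial values, $(\cT,t)\in\cD$ exactly when the following holds. There is a bound $K$ such that, arbitrarily close to $\cT$, there are $\cT'$ with $(\cT',t)\in\cD^\circ$ and $\mathcal{E}(\cT',\cdot)\leqslant K$ between $0$ and $t$. Thus $\cD$ is definable.

Let $\widetilde g_j=\widetilde g(t,e_j)$. On $\cD^\circ$ we have
\[
 \widetilde g=h_3^{-1/2}\,h(\cT,t,e_3,m),\qquad
 i\widetilde T_j=\tfrac12\widetilde g_j\,h_j^{-1}\dot h_j\,\widetilde g_j^{-1},\qquad
 \widetilde T_0=i\widetilde T_3-(\partial_t\widetilde g_3)\,\widetilde g_3^{-1}.
\]
These functions are continuous on $\cD$ and definable on its dense subset $\cD^\circ$. So they are definable on $\cD$.
\end{proof}

\begin{remark}
Compactness is necessary. A noncompact real semisimple Lie algebra contains $\mathfrak{sl}_2(\R)$, which has a basis with $[E_2,E_3]=-E_1$, $[E_3,E_1]=E_2$, and $[E_1,E_2]=E_3$. With Jacobi functions of modulus $\kappa\in(0,1)$,
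\[
 T_1=-\kappa\operatorname{sn}(t)E_1,\qquad T_2=\kappa\operatorname{cn}(t)E_2,\qquad T_3=\operatorname{dn}(t)E_3
\]
solves \eqref{eq:nahm}. The Killing norm of $T_1$ is gauge invariant and has infinitely many isolated zeros. So it is not definable in any o-minimal structure.
\end{remark}

\begin{remark}
We do not claim that $u$ itself is definable. The gauge $T_0=0$ is also inaccessible in explicit constructions; see \cite{BCQ}. Conjugation invariant polynomials in the $T_j(t)$ are unaffected.
\end{remark}

\section{The Nahm transform}\label{sec:transform}

\subsection{The Nahm--Dirac equation}

For $x\in\R^3$ let $Y_j=H_j-x_j$. This again solves Nahm's equations, with propagator $e^{-tx\cdot m}g$. Denote its matrices $A$ and $B$ by $A_x$ and $B_x$. With the Pauli matrices $\sigma_j$, set
\[
 \mathbf{Y}=\sum_j\sigma_j\otimes Y_j=\begin{pmatrix}Y_3&B_x^*\\B_x&-Y_3\end{pmatrix}.
\]
The Nahm transform is built from the square integrable solutions to
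\begin{equation}\label{eq:dirac}
 \dot v=-\mathbf{Y}v.
\end{equation}
Let $V(\cT,t,x)$ be the fundamental solution that equals $1$ at $t=0$, and write $\partial_j=\partial/\partial x_j$.

Integration does not preserve definability in general. The integrals that we need have explicit primitives, as Panagopoulos observed \cite{Pa}; see also \cite{BE3}. We derive a version of his formulae.

\begin{lemma}\label{lem:integrals}
The function $(1\otimes u)V$ and the integrals
\[
 N=\int_0^tV^*V\,ds,\qquad K=\int_0^ts\,V^*V\,ds,\qquad M_j=\int_0^tV^*\partial_jV\,ds
\]
are definable on $\cD\times\R^3$.
\end{lemma}

\begin{proof}
All of them are continuous, so it is enough to treat a nonempty Zariski open set of pairs $(\cT,x)$. We assume that $\det A_x(\zeta)$ has $2n$ distinct finite roots, as it does for generic diagonal $\cT$. In particular, $B_x$ is invertible.

Let $\zeta$ be a root and $m\in S^2$ the corresponding point. Let $w\neq0$ lie in $\ker A_x(\zeta)$ at time $0$. Then $y=e^{-tx\cdot m}g(t,m)w$ satisfies $A_xy=0$ and $\dot y=(Y_3+\zeta B_x^*)y$, by \eqref{eq:lax}. These two equations imply
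\[
 \frac{d}{dt}\begin{pmatrix}y\\\zeta y\end{pmatrix}=\mathbf{Y}\begin{pmatrix}y\\\zeta y\end{pmatrix}.
\]
The $2n$ vectors $(w,\zeta w)$ are eigenvectors of the companion matrix of $A_x$ with distinct eigenvalues, so they form a basis. The last equation has fundamental solution $(V^*)^{-1}$. By Theorem~\ref{thm:main}, $(1\otimes u)(V^*)^{-1}$ is definable, and hence so is $(1\otimes u)V$.

Let $\Theta=-\left(\begin{smallmatrix}0&B_x^{-1}\\0&0\end{smallmatrix}\right)$. Using $\dot B_x=[Y_3,B_x]$, one checks that
\[
 \dot\Theta-\mathbf{Y}\Theta-\Theta\mathbf{Y}=1,\qquad\Theta(1+\sigma_3)=0.
\]
The matrix $U=(\partial_3+t)V$ satisfies $\dot U=-\mathbf{Y}U+(1+\sigma_3)V$. Therefore
\[
 \frac{d}{dt}(V^*\Theta V)=V^*V,\qquad\frac{d}{dt}(V^*\Theta U)=V^*(\partial_3+t)V.
\]
Since $u$ does not depend on $x$, both primitives are unchanged when $V$ and $T_j$ are replaced by $(1\otimes u)V$ and $\widetilde T_j$. So $N$ and $M_3+K$ are definable. Permuting the axes cyclically shows that each $M_j+K$ is definable. Finally,
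\[
 (M_j+K)+(M_j+K)^*=\partial_jN+2K
\]
gives $K$, and then $M_j$.
\end{proof}

\subsection{Tameness of BPS monopoles}

On a bounded interval, every square integrable solution to \eqref{eq:dirac} has limits at both endpoints. Indeed, with $s=b-t$, Theorem~\ref{thm:poles} turns \eqref{eq:dirac} into
\[
 s\frac{dv}{ds}=\Bigl(\sum_l\sigma_l\otimes iR_l+O(s)\Bigr)v,
\]
where $R=0$ at a regular endpoint. The leading matrix is Hermitian. On a summand of spin $j$, each of its eigenvalues $\lambda$ is $j$ or $-j-1$. By Levinson's theorem there is a basis of solutions $s^\lambda(e+o(1))$, with $e$ running through an eigenbasis. The square integrable solutions are spanned by those with $\lambda\geqslant0$.

\begin{definition}\label{def:datum}
A \emph{Nahm datum of size at most} $n$ consists of:
\begin{enumerate}
\item solutions to \eqref{eq:nahm} in $\fu(n_p)$ on bounded open intervals $I_p$, for $1\leqslant p\leqslant r$, with $r,n_p\leqslant n$;
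\item a Hermitian space $W$ of dimension at most $n$, with a Hermitian endomorphism $\mu$;
\item a linear subspace $\mathcal{B}\subset W\oplus\bigoplus_p(\CC^{2n_p}\oplus\CC^{2n_p})$.
\end{enumerate}
Let $E_x\subset W\oplus\bigoplus_pL^2(I_p,\CC^{2n_p})$ consist of the tuples $(w,v_1,\dots,v_r)$ such that each $v_p$ solves \eqref{eq:dirac}, and $w$ together with the endpoint values of the $v_p$ lies in $\mathcal{B}$. We require that the $E_x$ form a smooth subbundle of this trivial Hilbert bundle. With $\Pi$ the orthogonal projection onto $E$, the \emph{Nahm transform} is
\[
 \nabla=\Pi\,d,\qquad\Phi=i\,\Pi\circ(\mu\oplus t).
\]
\end{definition}

One interval, with $W=0$ and no endpoint conditions, gives the construction of \cite{Hi} and of \cite{CDLNY}; the residues may be reducible. The data $W$ and $\mathcal{B}$ allow for matching and jump conditions between adjacent intervals, as in \cite{HM,CN}.

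\begin{theorem}\label{thm:fields}
Consider the Nahm transforms of all Nahm data of size at most $n$. The coefficients of the characteristic polynomial of $\Phi$, and the densities $|\nabla\Phi|^2$ and $|F_\nabla|^2$, form tame collections of functions on $\R^3$. So do the matrices of $\nabla$ and $\Phi$, in suitable unitary frames over dense open sets.
\end{theorem}

\begin{proof}
Choose a base point in each $I_p$ and measure $u$, $V$, and the integrals from there. Take as parameters the intervals, the base points, the values of the solutions at the base points, $\mu$, and $\mathcal{B}$. Write $v_p=Vc_p$. This identifies $E_x$ with a subspace of $W\oplus\bigoplus_p\CC^{2n_p}$. The solution $v_p$ is square integrable exactly when $c_p^*Nc_p$ is bounded on $I_p$. By Lemma~\ref{lem:integrals} this is a definable condition.

At each endpoint $b$, choose a subsequential limit $u_b$ of $u$, and add it to the parameters. It does not depend on $x$. If $v_p$ is square integrable, then $(1\otimes u)v_p$ is bounded and definable, so it has a limit at $b$. That limit is $(1\otimes u_b)v_p(b)$. Hence the endpoint values, and therefore $E_x$, are definable in $x$ and the parameters. The inner product on $E_x$ and the endomorphism $\Phi$ are obtained from limits of $N$ and $K$, so they are definable too.

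By definable choice and cell decomposition \cite{vdD}, there is a definable orthonormal frame that is $C^2$ in $x$ on a dense open set. The map from $E$ to the coordinates $(w,c_p)$ is a smooth injective bundle map, so the frame is also $C^2$ as a frame of $E$. Apart from the term in $W$, the entries of the connection matrix are sums of endpoint differences of
\[
 c_p^*\bigl(M_jc_p'+N\partial_jc_p'\bigr),
\]
where $c_p$ and $c_p'$ belong to two frame vectors. They are therefore definable. The two densities are computed by differentiation on the dense open set, and by continuity elsewhere.
\end{proof}

Hitchin \cite{Hi} proved that, after normalizing the mass, the $\SU(2)$ monopoles of charge $k$ are exactly the Nahm transforms of the following data. They are the solutions in $\fu(k)$ on $(-1,1)$ that satisfy $T_j(-t)=T_j(t)^{\mathsf T}$ and have simple poles with irreducible residues at $\pm1$. Theorem~\ref{thm:fields} and (F1) now give the following.

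\begin{corollary}\label{cor:zeros}
Fix $k$. As $(\nabla,\Phi)$ ranges over all $\SU(2)$ monopoles of charge $k$ and $a$ ranges over $[0,\infty)$, the sets
\[
 \{|\Phi|=a\},\qquad\{|\Phi|\leqslant a\},\qquad\{|\nabla\Phi|^2=a\},\qquad\{|\nabla\Phi|^2\geqslant a\}
\]
fall into finitely many classes under homeomorphisms of $\R^3$. In particular, there is a number $C(k)$ such that the zero set of $\Phi$ has at most $C(k)$ connected components.
\end{corollary}

\begin{remark}
The proof gives no explicit value of $C(k)$, and it does not decide whether the zeros are always isolated.
\end{remark}

\subsection{Spectral curves and the moduli space metric}

By \cite{Hi}, the spectral curve $S$ of an $\SU(2)$ monopole is reduced and connected, and $L^2|_S$ is trivial. A trivialization is a Baker function $\xi$ of weight $2$ that is continuous and nowhere zero on $S$. It is unique up to a constant factor. The Nahm data exist on an interval of length $2$. So by Theorem~\ref{thm:baker}, \emph{the functions $\xi$ for all monopoles of charge $k$ form a tame collection}. Their values outside $S^\circ$ are recovered as limits.

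For any smooth curve on which $L^2$ is trivial, the winding numbers of $\xi$ along a basis of $H_1(S,\mathbb{Z})$ form the integer \emph{Ercolani--Sinha vector} \cite{ES,HMR}. By semialgebraic triviality, loops representing such a basis can be chosen semialgebraically over the whole space of smooth curves of degree $k$ over $\mathbb{CP}^1$ in $\cO(2)$. The choice need not be continuous.

\begin{theorem}\label{thm:ES}
Fix $k$, and fix any such semialgebraic choice of bases, over all smooth curves or over a semialgebraic subfamily. Then only finitely many integer vectors occur as Ercolani--Sinha vectors of monopoles of charge $k$.
\end{theorem}

\begin{proof}
The compositions of the functions $\xi$ with the chosen loops form a tame collection of continuous maps $[0,1]\to\CC^*$. By (F3), their winding numbers are bounded.
\end{proof}

Let $\mathcal{M}_k$ be the moduli space of framed $\SU(2)$ monopoles of charge $k$, with its $L^2$ metric. Let $\mathrm{Rat}_k$ be the semialgebraic manifold of coprime pairs of polynomials $(p,q)$, with $q$ monic of degree $k$ and $\deg p<k$. We recall the twistor description of $\mathcal{M}_k$ from \cite[Chapters~5 and~6]{AH}, which builds on \cite{Do,Hu}. Other conventions differ from ours by semialgebraic changes of variables. Let $\xi_0=\xi\exp\bigl(-2\eta\bar\zeta/(1+|\zeta|^2)\bigr)$, which is holomorphic over finite $\zeta$.
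\begin{enumerate}
\item[(a)] Points of $\mathcal{M}_k$ correspond to pairs $(S,\xi)$, where $S$ is the spectral curve of a monopole and $|\xi(\zeta,\eta)\,\xi(-1/\bar\zeta,-\bar\eta/\bar\zeta^2)|=1$.
\item[(b)] Donaldson's diffeomorphism $\mathcal{M}_k\to\mathrm{Rat}_k$ is given by $q(\eta)=\det(\eta-B)$ and $p(\eta)\equiv\xi_0(0,\eta)\bmod q$.
\item[(c)] Fix $\zeta$. On the dense open set where the roots $\eta_a$ over $\zeta$ are distinct, the form $\Omega_\zeta=\sum_ad\log\xi_0(\zeta,\eta_a)\wedge d\eta_a$ on $\mathcal{M}_k$ is a nonzero constant multiple of the holomorphic symplectic form of the complex structure labeled by $\zeta$.
\end{enumerate}

\begin{theorem}\label{thm:metric}
For every $k$, the set of spectral curves of $\SU(2)$ monopoles of charge $k$ is definable. The spectral curve is a definable function on $\mathrm{Rat}_k$, and the $L^2$ metric is a definable tensor on $\mathrm{Rat}_k$.
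\end{theorem}

\begin{proof}
A residue whose irreducible summands have dimensions $d_i$ satisfies $\sum_j|R_j|^2=\frac14\sum_id_i(d_i^2-1)$. This equals $\frac14k(k^2-1)$ exactly when it is irreducible. By Theorem~\ref{thm:poles}, the initial values of Hitchin's Nahm data are therefore the triples of symmetric matrices in $\fu(k)$ with
\[
 (-1,1)\subset I(\cT),\qquad\lim_{t\to1}(1-t)^2\sum_j|T_j(t)|^2=\tfrac14k(k^2-1).
\]
By Theorem~\ref{thm:main} this set is definable. Hence so is the set of its spectral curves.

Take a definable family that contains all the functions $\xi$. Given a monopole curve $S$, select the members that are continuous and nowhere zero on $S$, are $C^1$ solutions to $\db\xi=2\chi\xi$ on $S^\circ$, and satisfy the normalization in (a). These conditions are definable. The ratio of a selected member to a true trivialization is continuous on $S$ and holomorphic off a finite set, hence constant. So the selected pairs are exactly those in (a).

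Where $q$ has simple roots, $p$ is obtained by interpolating the values $\xi(0,\eta_a)$. Thus $S$ and the graph of $\xi$ depend definably on $(p,q)$ in a dense open subset of $\mathrm{Rat}_k$. By continuity, $S$ is a definable function on all of $\mathrm{Rat}_k$.

For fixed $\zeta$, the forms $d\log\xi_0$ and $d\log\xi$ at the root $\eta_a$ differ by a multiple of $d\eta_a$. So $\Omega_\zeta=\sum_a\xi^{-1}d\xi\wedge d\eta_a$, which is definable on a dense open set, and hence everywhere. The values $\zeta=0$ and $\zeta=1$ label orthogonal complex structures. The three K\"ahler forms $\omega_1,\omega_2,\omega_3$ are therefore constant linear combinations of the real and imaginary parts of $\Omega_0$ and $\Omega_1$. Viewing them as maps from the tangent bundle to the cotangent bundle, the metric is $\pm\omega_1\omega_2^{-1}\omega_3$. It is thus definable.
\end{proof}

\end{document}
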